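\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\G{\mathbb{G}}
\newcommand\calF{\mathcal{F}}
\newcommand\calG{\mathcal{G}}
\newcommand\calO{\mathcal{O}}
\newcommand\calN{\mathcal{N}}
\newcommand\veps{\varepsilon}
\newcommand\wh{\widehat}
\newcommand\as{\qquad\text{a.s.}}
\newcommand\liml{\stackrel{\mathcal L}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}

\begin{document}

\title[An elementary approach for RCBAR processes]
{An elementary martingale approach for random coefficient bifurcating autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

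\begin{abstract}
We give a short proof of the theorems of Bercu and Blandin on least squares estimation for random coefficient bifurcating autoregressive processes: almost sure rates, quadratic strong law and asymptotic normality. The only tools are the strong law, Burkholder's inequality and the central limit theorem for real martingale differences. Moments of order greater than $4$ suffice for the autoregressive parameters, and of order greater than $8$ for the variances and covariances, instead of $16$. The quadratic strong law is obtained in matrix form.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with least squares (LS) estimation for random coefficient bifurcating autoregressive (RCBAR) processes. They combine the bifurcating autoregressions of Cowan and Staudte \cite{CS} with the random coefficient autoregressions of Nicholls and Quinn \cite{NQ}. In a lineage of dividing cells, cell $k$ carries a real trait $X_k$, and its two daughters receive the traits
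$$X_{2k}=a_kX_k+\veps_{2k},\qquad X_{2k+1}=b_kX_k+\veps_{2k+1}.$$
One wants to recover the means, variances and covariances of the coefficients and of the noise from the first $n$ generations.

Bercu and Blandin \cite{BB} established almost sure rates, a quadratic strong law and central limit theorems for the LS estimators, under moments of order $16$. They derive the law of large numbers from the Rademacher--Menchov theorem. For the rate and the quadratic strong law they follow Bercu, de Saporta and G\'egout-Petit \cite{BSG}: a quadratic form $M_n^tP_{n-1}^{-1}M_n$, built on a martingale $M_n$ and a random matrix $P_n$, is expanded into several terms, which are controlled by matrix inequalities and by a lemma of Wei \cite{Wei}. Further martingales are then needed for the variance estimators. The closest other results are those of Blandin \cite{Bl} on weighted LS estimators, and those of de Saporta, G\'egout-Petit and Marsalle \cite{SGM}, who allow missing data and use moments of order $16$ and $32$.

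Our aim is to remove this machinery. Every sum that we need is a sum of martingale differences indexed by the individuals and bounded in some $L^p$. For a real martingale $M_n$ of this kind, summed over $n$ generations, the variables
$$U_n=2^{-n}\bigl(M_n^2-\langle M\rangle_n\bigr)$$
are bounded in some $L^r$ with $r>1$, and $2U_n-U_{n-1}$ is again a martingale difference. The first fact gives the rate. The second gives the quadratic strong law, by the ordinary strong law applied along the generations. One proposition then serves for all the estimators.

Several ingredients are borrowed. The filtration indexed by individuals is used in \cite{BB} for the central limit theorems, and sums indexed by individuals are studied by Bitseki Penda, Djellout and Guillin \cite{BDG} for bifurcating Markov chains. The random lineage and its transition operator are due to Guyon \cite{Gu}. Its stationary law and the use of Minkowski's inequality appear for the present model in \cite{Bl,SGM}. Our proof of the law of large numbers is the recursion written in \cite{BB} for the first two moments, carried out for all degrees at once. Summing the equation satisfied by $U_n$ is the usual way to handle averages of a stable autoregression, and quadratic strong laws for scalar martingale transforms can be found in Bercu \cite{Be}.

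We refer throughout to the arXiv version of \cite{BB}, which we have not compared with the journal version. We recover its Theorems 5.5, 5.6 and 5.8, with two necessary corrections. The weight matrix in the quadratic strong law is misprinted there (Remark \ref{misprint}), and Theorem 5.6 has to exclude one degenerate model (Remark \ref{degenerate}).

Sections 2 to 4 present the model, the estimators and the martingales. The results are stated in Section 5. Section 6 recalls the three classical facts that we use, and the remaining sections contain the proofs.

\section{Random coefficient bifurcating autoregressive processes}

The process is defined from the ancestor $X_1$ by
\begin{equation}\label{model}
\begin{cases}X_{2k}=a_kX_k+\veps_{2k},\\ X_{2k+1}=b_kX_k+\veps_{2k+1},\end{cases}\qquad k\geq1.
\end{equation}
As in \cite{BB}, $(a_k,b_k)_{k\ge1}$ and $(\veps_{2k},\veps_{2k+1})_{k\geq1}$ are two i.i.d.\ sequences, independent of each other. Put $Z_k=(a_k,b_k,\veps_{2k},\veps_{2k+1})$. We take $X_1$ independent of $(Z_k)$, as is done implicitly in \cite[Section 7]{BB}. Section \ref{ancestor} shows that no assumption on $X_1$ is really needed. Generation $n$ and the tree up to generation $n$ are
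$$\G_n=\{2^n,\dots,2^{n+1}-1\},\qquad \T_n=\{1,\dots,2^{n+1}-1\},$$
so that $|\T_{n-1}|=2^n-1$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_p$ for the norm of $L^p$.

The means of $a_1,b_1,\veps_2,\veps_3$ are denoted by $a,b,c,d$, their variances by $\sigma_a^2,\sigma_b^2,\sigma_c^2,\sigma_d^2$ and their fourth central moments by $\mu_a^4,\mu_b^4,\mu_c^4,\mu_d^4$. With a bar for centering, let
$$\rho_{ab}=\E[\bar a_1\bar b_1],\quad \rho_{cd}=\E[\bar\veps_2\bar\veps_3],\quad \nu_{ab}^2=\E[\bar a_1^2\bar b_1^2],\quad \nu_{cd}^2=\E[\bar\veps_2^2\bar\veps_3^2].$$

\section{Least squares estimators}

The parameters are
$$\theta=(a,c,b,d)^t,\quad \eta=(\sigma_a^2,\sigma_c^2)^t,\quad \zeta=(\sigma_b^2,\sigma_d^2)^t,\quad \nu=(\rho_{ab},\rho_{cd})^t.$$
Let $\Phi_k=(X_k,1)^t$, $\psi_k=(X_k^2,1)^t$ and
$$\Sigma_n=I_2\otimes\sum_{k\in\T_n}\Phi_k\Phi_k^t,\qquad Q_n=\sum_{k\in\T_n}\psi_k\psi_k^t.$$
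The LS estimator of $\theta$ is
$$\wh\theta_n=(\wh a_n,\wh c_n,\wh b_n,\wh d_n)^t=\Sigma_{n-1}^{-1}\sum_{k\in\T_{n-1}}\begin{pmatrix}X_{2k}\\X_{2k+1}\end{pmatrix}\otimes\Phi_k.$$
For $k\in\G_l$, the innovations and the residuals are
\begin{align*}
V_{2k}&=X_{2k}-aX_k-c,& \wh V_{2k}&=X_{2k}-\wh a_lX_k-\wh c_l,\\
V_{2k+1}&=X_{2k+1}-bX_k-d,& \wh V_{2k+1}&=X_{2k+1}-\wh b_lX_k-\wh d_l.
\end{align*}
We treat $\eta,\zeta,\nu$ together. The letter $\gamma$ stands for any of them, and $(i,j)$ is then $(0,0)$, $(1,1)$, $(0,1)$ respectively. The LS estimator of $\gamma$ and its version based on the true innovations are
$$\wh\gamma_n=Q_{n-1}^{-1}\sum_{k\in\T_{n-1}}\wh V_{2k+i}\wh V_{2k+j}\psi_k,\qquad
\gamma_n=Q_{n-1}^{-1}\sum_{k\in\T_{n-1}}V_{2k+i}V_{2k+j}\psi_k.$$
For $n=0$, and whenever the matrix to be inverted is singular, the estimators are given arbitrary values. Under our hypotheses this concerns a.s.\ finitely many $n$. These hypotheses involve a real number $q>4$.
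\begin{enumerate}
\item[\textbf{(A.1)}] $\E|a_1|^q<1$, $\E|b_1|^q<1$, and $X_1,\veps_2,\veps_3$ belong to $L^q$.
\item[\textbf{(A.2)}] $\sigma_c^2>0$ and $\sigma_d^2>0$.
\item[\textbf{(A.3)}] There is no constant $y$ such that $a_1=b_1=0$ and $\veps_2^2=\veps_3^2=y^2$ a.s.
\end{enumerate}
The setting of \cite{BB}, with its hypotheses (H.1) to (H.3), gives (A.1) with $q=16$ and (A.2). Its hypothesis (H.4) requires $\E[\veps_2^4]>\E[\veps_2^2]^2$, and so implies (A.3).

\section{A martingale approach}

Assume (A.1) and let $\calG_k=\sigma(X_1,Z_1,\dots,Z_k)$ for $k\geq0$. Then $X_k$ is $\calG_{k-1}$-measurable, while $Z_k$ is independent of $\calG_{k-1}$. Put $\kappa=\max(\|a_1\|_q,\|b_1\|_q)<1$ and $\tau=\max(\|\veps_2\|_q,\|\veps_3\|_q)$. By \eqref{model} and Minkowski's inequality, $\|X_{2k}\|_q$ and $\|X_{2k+1}\|_q$ are at most $\kappa\|X_k\|_q+\tau$. Hence, by induction,
\begin{equation}\label{moments}
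\sup_{k\geq1}\|X_k\|_q\leq\max\Bigl(\|X_1\|_q,\frac{\tau}{1-\kappa}\Bigr).
\end{equation}

Let $1\le m\leq q$. We call $F(x,z)$, with $(x,z)\in\R\times\R^4$, a \emph{centered polynomial of order $m$} if its coordinates are polynomials of degree at most $m$ in $x$ and at most $m$ in $z$, and if $\E[F(x,Z_1)]=0$ for every $x$. Since $X_k$ and $Z_k$ are independent, \eqref{moments} applied to each monomial shows that
\begin{equation}\label{mds}
F(X_k,Z_k)\ \text{ is a $(\calG_k)$-martingale difference bounded in } L^{q/m}.
\end{equation}
We set $M_0(F)=0$ and
$$M_n(F)=\sum_{k\in\T_{n-1}}F(X_k,Z_k).$$

The estimation errors are of this form. Define $v_0(x,Z_k)=\bar a_kx+\bar\veps_{2k}$ and $v_1(x,Z_k)=\bar b_kx+\bar\veps_{2k+1}$, so that $V_{2k+i}=v_i(X_k,Z_k)$. The independence of the coefficients and the noise gives $\E[v_iv_j(x,Z_1)]=(x^2,1)\gamma$. Therefore
$$F_\theta=\begin{pmatrix}v_0\\v_1\end{pmatrix}\otimes\begin{pmatrix}x\\1\end{pmatrix},\qquad
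F_\gamma=\bigl(v_iv_j-(x^2,1)\gamma\bigr)\begin{pmatrix}x^2\\1\end{pmatrix}$$
are centered polynomials of order $2$ and $4$. Whenever the inverses exist,
\begin{equation}\label{errors}
\wh\theta_n-\theta=\Sigma_{n-1}^{-1}M_n(F_\theta),\qquad \gamma_n-\gamma=Q_{n-1}^{-1}M_n(F_\gamma).
\end{equation}

\section{Main results}

The limits are expressed through the stationary law of a random lineage. Let $(\beta,e)$ be equal to $(a_1,\veps_2)$ or $(b_1,\veps_3)$ according to an independent fair coin. Take i.i.d.\ copies $(\beta_n,e_n)$ of it, independent of everything else, and set
$$Y=\sum_{n\geq1}\beta_1\cdots\beta_{n-1}e_n,\qquad s_p=\E[Y^p].$$
Under (A.1) the series converges in $L^q$, because its $n$-th term has norm at most $\kappa^{n-1}\tau$. Splitting off the first term gives
\begin{equation}\label{stat}
Y\stackrel{\mathcal L}{=}\beta Y+e.
\end{equation}
Taking $p$-th moments in \eqref{stat} gives the recursion for $s_p$ in \cite[Section 7]{BB}, so these are the same constants.

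\begin{Lem}\label{LLN}
Under \textup{(A.1)}, every polynomial $f$ of degree less than $q$ satisfies
$$\lim_{n\to\infty}\frac1{|\T_n|}\sum_{k\in\T_n}f(X_k)=\E[f(Y)]\as$$
\end{Lem}

We use the matrices
$$C=\begin{pmatrix}s_2&s_1\\s_1&1\end{pmatrix},\qquad D=\begin{pmatrix}s_4&s_3\\s_3&s_2\end{pmatrix},\qquad A_p=\begin{pmatrix}s_{p+4}&s_{p+2}\\s_{p+2}&s_p\end{pmatrix},$$
together with $A=A_0$, $\Gamma=I_2\otimes C$ and
$$L=\begin{pmatrix}\sigma_c^2&\rho_{cd}\\\rho_{cd}&\sigma_d^2\end{pmatrix}\otimes C+\begin{pmatrix}\sigma_a^2&\rho_{ab}\\\rho_{ab}&\sigma_b^2\end{pmatrix}\otimes D.$$

\begin{Prop}\label{PD}
Under \textup{(A.1)} and \textup{(A.2)}, $C$ is positive definite. If \textup{(A.3)} also holds, so is $A$.
\end{Prop}

The next proposition is the heart of the paper.

\begin{Prop}\label{key}
Assume \textup{(A.1)}, and let $F$ be a centered polynomial of order $m<q/2$. Put $W_n=M_n(F)/\sqrt{|\T_{n-1}|}$ and $K(F)=\E[F(Y,Z_1)F(Y,Z_1)^t]$. Then, for all $\delta>2m/q$,
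\begin{gather}
\|W_n\|^2=o(n^\delta)\as\label{Krate}\\
\lim_{n\to\infty}\frac1n\sum_{k=1}^nW_kW_k^t=K(F)\as\label{Kqsl}\\
W_n\liml\calN(0,K(F)).\label{Kclt}
\end{gather}
\end{Prop}

We now come to the estimators, beginning with $\wh\theta_n$.

\begin{Theo}\label{Ttheta}
Assume \textup{(A.1)} with $q>4$, and \textup{(A.2)}. For all $\delta>4/q$, and in particular for $\delta=1$,
\begin{equation}\label{rate}
\|\wh\theta_n-\theta\|^2=o\Bigl(\frac{n^\delta}{|\T_{n-1}|}\Bigr)\as
\end{equation}
Moreover,
\begin{equation}\label{qsl}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n|\T_{k-1}|(\wh\theta_k-\theta)(\wh\theta_k-\theta)^t=\Gamma^{-1}L\Gamma^{-1}\as
\end{equation}
In particular, with $\Lambda=I_2\otimes(C+D)$, we have a.s.
\begin{equation}\label{qslBB}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n|\T_{k-1}|(\wh\theta_k-\theta)^t\,\Gamma\Lambda^{-1}\Gamma\,(\wh\theta_k-\theta)=\tr(\Lambda^{-1/2}L\Lambda^{-1/2}).
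\end{equation}
\end{Theo}

\begin{Rem}\label{misprint}
In \cite[Theorem 5.5]{BB}, \eqref{qslBB} is printed with the weight $\Lambda$ in place of $\Gamma\Lambda^{-1}\Gamma$. The slip occurs in the last display of Section 9.1 there, where $P_{k-1}$ is written for $\Sigma_{k-1}P_{k-1}^{-1}\Sigma_{k-1}$. What that proof establishes is \eqref{qslBB}, which agrees in form with \cite{SGM}. By \eqref{qsl}, the limit for the weight $\Lambda$ is $\tr(\Lambda\Gamma^{-1}L\Gamma^{-1})$. For $a_k=b_k=0$ and i.i.d.\ standard Gaussian noise, $\Gamma=L=I_4$ and $\Lambda=\mathrm{diag}(4,2,4,2)$, so this limit is $12$ while the printed value is $3/2$.
\end{Rem}

The variances and covariances behave as follows.

\begin{Theo}\label{Tvar}
Assume \textup{(A.1)} with $q>8$, \textup{(A.2)} and \textup{(A.3)}. For $\gamma=\eta,\zeta,\nu$,
\begin{equation}\label{plug}
\|\wh\gamma_n-\gamma_n\|=\calO\Bigl(\frac n{|\T_{n-1}|}\Bigr)\as
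\end{equation}
For all $\delta>8/q$, and in particular for $\delta=1$,
\begin{equation}\label{ratevar}
\|\wh\gamma_n-\gamma\|^2=o\Bigl(\frac{n^\delta}{|\T_{n-1}|}\Bigr)\as
\end{equation}
\end{Theo}

\begin{Rem}\label{degenerate}
Theorem 5.6 of \cite{BB} is stated without (A.3), but its proof needs $A$ to be invertible, and the condition cannot be dropped. If (A.3) fails, then $\psi_k=(y^2,1)^t$ for all $k\geq2$ and $A$ is singular. For instance, let $a_k=b_k=0$ and let $X_1,\veps_2,\veps_3,\dots$ be independent uniform signs. Then (H.1) to (H.3) of \cite{BB} hold, yet $Q_n$ is singular for every $n$.
\end{Rem}

It remains to describe the fluctuations.

\begin{Theo}\label{Tclt}
Under the hypotheses of Theorem \ref{Ttheta},
$$\sqrt{|\T_{n-1}|}\,(\wh\theta_n-\theta)\liml\calN(0,\Gamma^{-1}L\Gamma^{-1}).$$
Under those of Theorem \ref{Tvar}, for $\gamma=\eta,\zeta,\nu$,
$$\sqrt{|\T_{n-1}|}\,(\wh\gamma_n-\gamma)\liml\calN(0,A^{-1}K_\gamma A^{-1}),$$
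where
\begin{align*}
K_\eta&=(\mu_a^4-\sigma_a^4)A_4+4\sigma_a^2\sigma_c^2A_2+(\mu_c^4-\sigma_c^4)A_0,\\
K_\zeta&=(\mu_b^4-\sigma_b^4)A_4+4\sigma_b^2\sigma_d^2A_2+(\mu_d^4-\sigma_d^4)A_0,\\
K_\nu&=(\nu_{ab}^2-\rho_{ab}^2)A_4+(\sigma_a^2\sigma_d^2+\sigma_b^2\sigma_c^2+2\rho_{ab}\rho_{cd})A_2+(\nu_{cd}^2-\rho_{cd}^2)A_0.
\end{align*}
\end{Theo}

These three matrices are called $M_{ac}$, $M_{bd}$ and $H$ in \cite{BB}.

\section{On three classical martingale theorems}

\begin{Theo}\label{tools}
Let $(\xi_k)$ be a real martingale difference sequence for a filtration $(\calG_k)$, bounded in $L^p$, and let $T_N=\xi_1+\dots+\xi_N$.
\begin{enumerate}
\item[(i)] If $p>1$, then $T_N=o(N)$ a.s.
\item[(ii)] If $p\geq2$, then $\|T_N\|_p=\calO(\sqrt N)$.
\item[(iii)] If $p>2$, and if $N^{-1}\sum_{k\leq N}\E[\xi_k^2|\calG_{k-1}]$ converges a.s.\ to a constant $K$ along a deterministic sequence $N\to\infty$, then $T_N/\sqrt N\liml\calN(0,K)$ along that sequence.
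\end{enumerate}
\end{Theo}

All three are in Hall and Heyde \cite{HH}. Part (i) is Chow's strong law (Theorem 2.18), used with the exponent $\min(p,2)$. Part (ii) is Burkholder's inequality (Theorem 2.10) followed by Minkowski's: $\|T_N\|_p^2\leq c_p\|\sum_{k\le N}\xi_k^2\|_{p/2}\leq c_p\sum_{k\le N}\|\xi_k\|_p^2$. Part (iii) is Corollary 3.1, where Lindeberg's condition holds because $N^{-p/2}\sum_{k\leq N}\E|\xi_k|^p\to0$.

\section{Proof of Lemma \ref{LLN}}

Put $u_n(f)=2^{-n-1}\sum_{k\in\T_n}f(X_k)$. Subtracting a constant, we may assume that $\E[f(Y)]=0$, and we must show that $u_n(f)\to0$ a.s. We use induction on the degree $p$ of $f$, the case $p=0$ being trivial.

Let $Pf(x)=\E[f(\beta x+e)]$. The variable $f(X_{2k})+f(X_{2k+1})-2Pf(X_k)$ is a centered polynomial of order $p<q$, evaluated at $(X_k,Z_k)$. By \eqref{mds} and Theorem \ref{tools}(i), its sum over $\T_n$ is $o(2^n)$ a.s. As $\T_{n+1}$ consists of the ancestor and the daughters of $\T_n$, this means that
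$$u_{n+1}(f)=u_n(Pf)+o(1)\as$$
Now $Pf=\lambda f+g$, where $\lambda=\E[\beta^p]$ satisfies $|\lambda|\le\kappa^p<1$ and $g$ has degree less than $p$. By \eqref{stat}, $\E[g(Y)]=0$, so $u_n(g)\to0$ a.s.\ by the induction hypothesis. Thus $u_{n+1}(f)=\lambda u_n(f)+o(1)$ a.s., which forces $u_n(f)\to0$ a.s.\qed

\section{Proofs of the propositions}

\subsection{Proof of Proposition \ref{PD}}
Since $\det C$ and $\det A$ are the variances of $Y$ and $Y^2$, we have to show that these variables are not constant. If $Y=y$ a.s., then \eqref{stat} gives $a_1y+\veps_2=y$ a.s. This is impossible, as the left side has variance at least $\sigma_c^2>0$.

Suppose next that $Y^2=y^2$ a.s. Then $y\neq0$ and $Y$ takes both values $\pm y$, so \eqref{stat} gives $(e+\beta y)^2=(e-\beta y)^2=y^2$ a.s. Hence $\beta e=0$, that is, $a_1\veps_2=b_1\veps_3=0$ a.s. By independence and (A.2), $a_1=b_1=0$ a.s. Then $e^2=y^2$ a.s., contrary to (A.3).\qed

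\subsection{Proof of Proposition \ref{key}}
By polarization and the Cram\'er--Wold device, we may assume that $F$ is real-valued. Write $M_n=M_n(F)$, $K=K(F)$ and $r=q/(2m)>1$. By \eqref{mds}, the martingale differences $\xi_k=F(X_k,Z_k)$ are bounded in $L^{2r}$. Their conditional variances are $g(X_k)$, where $g(x)=\E[F(x,Z_1)^2]$ is a polynomial of degree at most $2m<q$. By Lemma \ref{LLN}, $\langle M\rangle_n=\sum_{k\in\T_{n-1}}g(X_k)$ satisfies
\begin{equation}\label{bracket}
\lim_{n\to\infty}2^{-n}\langle M\rangle_n=K\as
\end{equation}
Theorem \ref{tools}(iii), with $N=2^n-1$, now gives \eqref{Kclt}.

By Theorem \ref{tools}(ii), $W_n^2$ is bounded in $L^r$. If $\delta r>1$, the series $\sum_n(W_n^2/n^\delta)^r$ therefore has finite expectation, and its terms tend to zero a.s. This is \eqref{Krate}.

Finally, let $U_n=2^{-n}(M_n^2-\langle M\rangle_n)$, with $U_0=0$. This sequence is bounded in $L^r$, because $W_n^2$ and $g(X_k)$ are. Moreover, $2^nU_n$ is the martingale $(\sum_{k\leq N}\xi_k)^2-\sum_{k\leq N}g(X_k)$ taken at time $N=2^n-1$. Consequently $2U_n-U_{n-1}$ is a martingale difference for $\calF_n=\calG_{2^n-1}$, bounded in $L^r$. Theorem \ref{tools}(i) yields
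$$U_n+\sum_{k=1}^nU_k=\sum_{k=1}^n(2U_k-U_{k-1})=o(n)\as$$
Here $U_n=o(n)$ a.s., by \eqref{bracket} and \eqref{Krate} with $\delta=1$. So the Ces\`aro means of $U_n$ tend to $0$, and by \eqref{bracket} those of $2^{-n}M_n^2$ tend to $K$. Since $|\T_{n-1}|\sim2^n$, this is \eqref{Kqsl}.\qed

\section{Proofs of the almost sure convergence results}

\subsection{Proof of Theorem \ref{Ttheta}}
By Lemma \ref{LLN} and Proposition \ref{PD}, $\Sigma_{n-1}$ is a.s.\ invertible for large $n$, and $B_n=|\T_{n-1}|\Sigma_{n-1}^{-1}$ tends to $\Gamma^{-1}$. Apply Proposition \ref{key} to $F_\theta$, for which $m=2$ and
$$K(F_\theta)=\E\left[\begin{pmatrix}\sigma_a^2Y^2+\sigma_c^2&\rho_{ab}Y^2+\rho_{cd}\\\rho_{ab}Y^2+\rho_{cd}&\sigma_b^2Y^2+\sigma_d^2\end{pmatrix}\otimes\begin{pmatrix}Y^2&Y\\Y&1\end{pmatrix}\right]=L.$$
By \eqref{errors}, for large $n$,
\begin{equation}\label{BW}
\sqrt{|\T_{n-1}|}\,(\wh\theta_n-\theta)=B_nW_n.
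\end{equation}
Thus \eqref{rate} follows from \eqref{Krate}. Next,
$$B_kW_kW_k^tB_k^t=\Gamma^{-1}W_kW_k^t\Gamma^{-1}+o(1)\|W_k\|^2\as$$
The trace of \eqref{Kqsl} gives $\sum_{k\leq n}\|W_k\|^2=\calO(n)$, so the error terms add up to $o(n)$, and \eqref{qsl} follows from \eqref{Kqsl}. Multiplying \eqref{qsl} by $\Gamma\Lambda^{-1}\Gamma$ and taking the trace gives \eqref{qslBB}. Note that $\Lambda$ is positive definite, since $C$ is and $D$ is a Gram matrix.\qed

\subsection{Proof of Theorem \ref{Tvar}}
By Lemma \ref{LLN} and Proposition \ref{PD},
\begin{equation}\label{Qinv}
\lim_{n\to\infty}|\T_{n-1}|Q_{n-1}^{-1}=A^{-1}\as
\end{equation}
Let $h_{l,0},h_{l,1}\in\R^2$ be the two halves of $\wh\theta_l-\theta$. For $k\in\G_l$ we have $\wh V_{2k+i}=V_{2k+i}-\Phi_k^th_{l,i}$. Hence $Q_{n-1}(\wh\gamma_n-\gamma_n)=\sum_{l<n}E_l$, where
\begin{multline*}
E_l=\sum_{k\in\G_l}(\Phi_k^th_{l,i})(\Phi_k^th_{l,j})\psi_k\\
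-\Bigl(\sum_{k\in\G_l}V_{2k+i}\psi_k\Phi_k^t\Bigr)h_{l,j}-\Bigl(\sum_{k\in\G_l}V_{2k+j}\psi_k\Phi_k^t\Bigr)h_{l,i}.
\end{multline*}
The entries of the two matrices in the second line are coordinates of $N_{l+1}-N_l$, where $N_n=M_n(F_\theta\otimes(x^2,1)^t)$ comes from a centered polynomial of order $4$. Since $\|\psi_k\|\leq\|\Phi_k\|^2=1+X_k^2$, we obtain
\begin{align*}
\|E_l\|&\leq\|\wh\theta_l-\theta\|^2\sum_{k\in\G_l}(1+X_k^2)^2+2\|\wh\theta_l-\theta\|\,\|N_{l+1}-N_l\|\\
&\leq\calO(2^l)\|\wh\theta_l-\theta\|^2+2^{-l}\|N_{l+1}-N_l\|^2\as
\end{align*}
by Lemma \ref{LLN} and the inequality $2st\leq2^ls^2+2^{-l}t^2$. The traces of \eqref{qsl} and \eqref{Kqsl} show that
$$\sum_{l\leq n}2^l\|\wh\theta_l-\theta\|^2=\calO(n),\qquad\sum_{l\leq n}2^{-l}\|N_l\|^2=\calO(n)\as$$
So $\sum_{l<n}\|E_l\|=\calO(n)$ a.s., and \eqref{plug} follows from \eqref{Qinv}. Combining \eqref{plug} with \eqref{errors} and \eqref{Qinv}, we get
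\begin{equation}\label{AW}
\sqrt{|\T_{n-1}|}\,(\wh\gamma_n-\gamma)=\bigl(A^{-1}+o(1)\bigr)\frac{M_n(F_\gamma)}{\sqrt{|\T_{n-1}|}}+o(1)\as
\end{equation}
Then \eqref{ratevar} follows from \eqref{Krate} with $m=4$.\qed

\section{Proofs of the asymptotic normalities}

Theorem \ref{Tclt} follows from \eqref{BW}, \eqref{AW}, \eqref{Kclt} and Slutsky's lemma, once we check that $K(F_\gamma)=K_\gamma$. For $\gamma=\nu$,
$$v_0v_1(x,Z_1)-(x^2,1)\nu=(\bar a_1\bar b_1-\rho_{ab})x^2+(\bar a_1\bar\veps_3+\bar b_1\bar\veps_2)x+(\bar\veps_2\bar\veps_3-\rho_{cd}).$$
The three coefficients are centered, and they are uncorrelated because $(a_1,b_1)$ and $(\veps_2,\veps_3)$ are independent. Their variances are the three scalars in the formula for $K_\nu$. Since $A_p=\E[Y^p(Y^2,1)^t(Y^2,1)]$, this gives $K(F_\nu)=K_\nu$. Replacing $(b_1,\veps_3)$ by $(a_1,\veps_2)$ in this computation gives $K_\eta$, and the opposite replacement gives $K_\zeta$.\qed

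\section{On the ancestor}\label{ancestor}

This last section is not used above. It shows that the three theorems hold for any real random variable $X_1$, even one that depends on $(Z_k)$ or has no moments. It suffices to extend Lemma \ref{LLN} and Proposition \ref{key}, since the theorems were deduced from them by pathwise arguments and Slutsky's lemma.

Mark with a superscript $x$ the process started from the constant $x$ and driven by the same $(Z_k)$. Then $X_k^x=X_k^0+x\Pi_k$, where $\Pi_k$ is the product of the coefficients along the path from $1$ to $k$. Each of Lemma \ref{LLN}, \eqref{Krate} and \eqref{Kqsl} says that a sequence of random polynomials in $x$, of bounded degree, converges to a limit that does not depend on $x$. Almost surely this holds at all integers $x$. By Lagrange interpolation it then holds at all real $x$ simultaneously, and in particular at $x=X_1$.

For \eqref{Kclt}, Taylor's formula gives
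$$M_n^x=M_n^0+\sum_{p=1}^m\frac{x^p}{p!}R_{n,p},\qquad R_{n,p}=\sum_{k\in\T_{n-1}}\Pi_k^p\,\partial_x^pF(X_k^0,Z_k).$$
The terms of $R_{n,p}$ are martingale differences. They tend to zero in $L^2$ by H\"older's inequality and \eqref{moments}, because $\|\Pi_k\|_q\leq\kappa^l$ for $k\in\G_l$. Hence $R_{n,p}/\sqrt{|\T_{n-1}|}\to0$ in $L^2$. So $(M_n^{X_1}-M_n^0)/\sqrt{|\T_{n-1}|}$ tends to zero in probability, and \eqref{Kclt} carries over.

\end{document}
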